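\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\theta}{\vartheta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CFK}{\mathit{CFK}^\infty}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\TB}{\mathit{TB}}
\newcommand{\spin}{\mathfrak{s}_0}

\title[Satellites with wrapping number two]{Slice-torus invariants and knot Floer complexes of satellites with wrapping number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

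\begin{document}

\begin{abstract}
Lewark and Zibrowius showed that for patterns with wrapping number two and winding number zero, the companion affects the Rasmussen invariant of a satellite exactly as a fixed number of twists in the pattern does. We prove the same for the knot Floer complex up to stable equivalence, and hence for $\tau$ and $\Upsilon$. For an arbitrary slice-torus invariant, we prove it with at most one exception in each twist family, and we show that the exception occurs for the Iida--Taniguchi invariant $q_M$. This answers two questions of Lewark and Zibrowius. Our main tool is a result on band sums, which also extends their theorem on Rasmussen invariants beyond satellites.
\end{abstract}

\maketitle

\section{Main results}

This article concerns the satellite formula
\begin{equation}\label{eq:formula}
y(P(K))=y(P_{-\theta}(U)).
\end{equation}
Here $y$ is a concordance invariant, $P$ runs through all patterns with wrapping number two and winding number zero, and the integer $\theta$ may depend on $y$ and $K$, but not on $P$. Lewark and Zibrowius \cite[Theorem~1.1]{LZ} discovered that \eqref{eq:formula} holds for the Rasmussen invariant $s_2$. Recent work of Kotelskiy, Watson and Zibrowius \cite{KWZ} extends this to the Rasmussen invariants $s_c$ of all characteristics $c$.

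Lewark and Zibrowius asked whether \eqref{eq:formula} holds for the Ozsv\'ath--Szab\'o invariant $\tau$, and whether it holds for every slice-torus invariant \cite[Questions~2.9 and~2.5]{LZ}. The first question has a positive answer, in a much stronger form.

\begin{theorem}\label{thm:floer}
Let $K$ be a knot and $P$ a pattern with wrapping number two and winding number zero. Then the complexes
\[
\CFK(P(K))\qquad\text{and}\qquad \CFK(P_{-2\tau(K)}(U))
\]
are filtered homotopy equivalent up to acyclic summands. In particular,
\[
\tau(P(K))=\tau(P_{-2\tau(K)}(U)),
\]
and the same identity holds for $\varepsilon$, $\Upsilon$, $\nu^+$ and all $V_i$.
\end{theorem}

The next two theorems settle the second question. The formula is always true up to a single twist, and this error cannot be removed.

\begin{theorem}\label{thm:general}
Let $\nu$ be a slice-torus invariant, $K$ a knot and $\theta=\theta_\nu(K)$. There is a sign $e\in\{\pm1\}$ such that
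\[
\nu(P(K))\in\bigl\{\nu(P_{-\theta}(U)),\ \nu(P_{-\theta+e}(U))\bigr\}
\]
for all patterns $P$ with wrapping number two and winding number zero. Moreover, for each such $P$, the identity $\nu(P_t(K))=\nu(P_{t-\theta}(U))$ fails for at most one integer $t$.
\end{theorem}

\begin{theorem}\label{thm:qM}
Let $K$ be a knot of genus $g\geq1$ with $\TB(K)=2g-1$, for example the right-handed trefoil. Then there is no integer $\theta$ for which the slice-torus invariant $y=q_M$ satisfies \eqref{eq:formula}. Moreover,
\[
\theta_{q_M}(K)=2g\qquad\text{and}\qquad\theta_{q_M}(-K)=1-2g,
\]
so $\theta_{q_M}$ is not a concordance homomorphism.
\end{theorem}

Our notation follows \cite{LZ}. The unknot is $U$, the pattern $P$ with $t$ additional right-handed full twists is $P_t$, and $W^\pm$ are the two Whitehead patterns. Slice-torus invariants are integer-valued. The integer $\theta_\nu(K)$ is the least $t$ with $\nu(W_t^+(K))=0$, and $\theta_c$ stands for $\theta_{s_c/2}$. We write $-K$ for the reversed mirror image of $K$ and $\TB(K)$ for its maximal Thurston--Bennequin number. The invariant $q_M$ was constructed by Iida and Taniguchi \cite{IT}.

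Theorem~\ref{thm:floer} is a special case of a statement about band sums. Let $L(K,t)$ be the oriented boundary of the annulus with core $K$ and $t$ right-handed full twists. By a \emph{fusion} of an oriented two-component link $L$, we mean a knot obtained by $k+1$ oriented band moves from the split union of $L$ and a $k$-component unlink, for some $k\geq0$.

\begin{theorem}\label{thm:fusion}
Let $K$ be a knot, and let $c$ be $0$ or a prime.
\begin{enumerate}[(a)]
\item Every fusion $F$ of $L(K,2\tau(K))$ has the knot Floer complex of the unknot, up to acyclic summands.
\item Every fusion $F$ of $L(K,\theta_c(K))$ satisfies $s_c(F)=0$.
\end{enumerate}
In both cases, no other framing has this property.
\end{theorem}

Part (b) contains the formula \eqref{eq:formula} for $s_c$, by Lemma~\ref{lem:fusion} below. It is more general even for $c=2$: the bands may run along $K$ any number of times, or leave a neighbourhood of $K$ altogether.

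\subsection*{The proofs in outline}
We first observe that $P_t(K)\#-P(U)$ is a fusion of $L(K,t)$, a link that does not depend on $P$. A slice-torus invariant takes at most two values on the fusions of a fixed link. For all framings $t$ but one, Whitehead doubles reveal what these values are. This gives Theorem~\ref{thm:general}.

For the remaining framing, we use that a band can be pushed through a strand by a full twist on three strands, at the price of one twist in the band. By adjunction inequalities, this move changes $s_c$ and $\CFK$ monotonically. Hence every fusion lies between two twisted versions of any one band that we care to choose. For a well-chosen band, these are genus one knots whose invariants are known. This gives Theorems~\ref{thm:floer} and~\ref{thm:fusion}.

For Theorem~\ref{thm:qM}, we show that the double branched cover of $W^-_{2g}(K)$ has the Floer homology of a lens space in its spin structure. That is enough to determine $q_M$.

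\section{Complementary results and questions}

\subsection{Comparison with earlier work}
The formula for $\tau$ was known for twisted Whitehead doubles by Hedden \cite{Hedden}, who proved $\theta_\tau=2\tau$, and for a larger family of genus one patterns by Levine \cite{Levine}. Feller, Park and Ray \cite{FPR} deduced it for $\Upsilon$ for the same patterns. Sato \cite{SatoGenusOne} showed that $\tau$ determines $\CFK$ of a genus one knot up to acyclic summands. The theorems of Levine and Sato are inputs to our proof; our contribution is the passage to all patterns. In the same way, Theorem~\ref{thm:fusion}(b) takes as input the results of \cite{LZ,KWZ} for one family of genus one patterns.

For general $\nu$, the invariant $\theta_\nu-1$ goes back to Livingston and Naik \cite{LN}, who proved $\TB(K)+1\leq\theta_\nu(K)\leq-\TB(-K)$. Park \cite{Park} proved $\theta_\nu(K\#J)\geq\theta_\nu(K)+\theta_\nu(J)-1$, and the additivity of $\theta_\nu$ is raised as an open problem in \cite[Section~2.7]{LZ}. By Theorem~\ref{thm:qM}, all three of these bounds are attained by $q_M$.

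Iida, Sano, Sato and Taniguchi \cite{ISST} distinguished $q_M$ from many other slice-torus invariants, using that the double branched cover of $9_{42}$ is an L-space. Our computation is a variant of theirs that needs only one spin$^c$ structure.

Lemmas~\ref{lem:two} and~\ref{lem:fusion} are a geometric counterpart of the Four Curves Lemma \cite[Lemma~6.2]{LZ}. Proposition~\ref{prop:band} is a version of the light bulb trick. It is motivated by the principle, used in \cite{MMSW}, that strands with many twists behave as if they ran over a $1$-handle.

\subsection{A criterion for the satellite formula}
Let $\cC$ be the smooth concordance group and $G$ a partially ordered abelian group.

\begin{definition}\label{def:three}
A homomorphism $y\colon\cC\to G$ satisfies the \emph{three-strand inequality} if $y(K)\leq y(J)$ whenever $J$ arises from $K$ by a left-handed full twist on three strands that are not all oriented the same way.
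\end{definition}

These twists have linking number $\pm1$, unlike the null-homologous twists studied in \cite{LZ,DKLT}. Let $D_m(K,t)$ be the boundary of the plumbing of two annuli: one with core $K$ and $t$ right-handed full twists, the other unknotted with $m$ right-handed full twists.

\begin{theorem}\label{thm:criterion}
Suppose that $y$ satisfies the three-strand inequality. For a knot $K$ and an integer $t$, the following are equivalent.
\begin{enumerate}[(i)]
\item $y(F)=0$ for every fusion $F$ of $L(K,t)$.
\item $y(P_t(K))=y(P(U))$ for every pattern $P$ with wrapping number at most two and winding number zero.
\item $y(D_m(K,t))=0$ for every $m\in\Z$.
\end{enumerate}
\end{theorem}

\subsection{Larger wrapping numbers}
If $\varepsilon(K)=0$, then $\tau(K)=0$ and $\tau(P(K))=\tau(P(U))$ for every pattern $P$, by a theorem of Hom \cite[Theorem~5]{HomConc}. For all other companions, the hypothesis on the wrapping number in Theorem~\ref{thm:floer} is necessary. The following theorem gives the optimal substitute for $\tau$.

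\begin{theorem}\label{thm:wrapping}
Let $K$ be a knot with $\varepsilon(K)\neq0$, and set $n=2\tau(K)-\varepsilon(K)$.
\begin{enumerate}[(a)]
\item Every pattern $P$ with winding number zero satisfies
\[
\tau(P_{-n+1}(U))\leq\tau(P(K))\leq\tau(P_{-n-1}(U)).
\]
\item Each of the two inequalities fails for some such $P$ if its index is replaced by $-n$.
\item There is a pattern $P$ with wrapping number four and winding number zero such that $\tau(P(K))\neq\tau(P_{-2\tau(K)}(U))$.
\end{enumerate}
\end{theorem}

Part (a) is an application of the relative adjunction inequality of Hedden and Raoux \cite{HR}.

\subsection{Winding number two}
Now let $P$ have wrapping number two and winding number two. By results of Van Cott and Roberts (see \cite[Proposition~2.14]{LZ}), we have $\nu(P_t(K))=\nu(P_{t-1}(K))+1$ for all $t$, with at most one exception, at which the two values of $\nu$ agree. For $K=U$, the exceptional $t$ is denoted by $\theta_\nu(P)$, and $\theta_\nu(P)=\infty$ if there is none. A knot $K$ is called \emph{$\theta_\nu$-rational} if there is an exceptional $t$ for the cable pattern $P=C_{2,1}$.

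The following was proved for Rasmussen invariants in \cite[Theorem~2.27]{LZ}.

\begin{proposition}\label{prop:winding2}
Let $\nu$ be any slice-torus invariant and $K$ a knot that is not $\theta_\nu$-rational. If $P$ has wrapping number two, winding number two and $\theta_\nu(P)\neq\infty$, then
\[
\nu(P(K))=\nu(P(U))+\nu(C_{2,1}(K))-\begin{cases}1&\text{if }\theta_\nu(P)>0,\\0&\text{if }\theta_\nu(P)\leq0.\end{cases}
\]
\end{proposition}

Hom's cabling formula \cite[Theorem~1]{HomCables} states that
\begin{equation}\label{eq:hom}
2\tau(C_{p,q}(K))=2p\,\tau(K)+(p-1)(q-\varepsilon(K))\qquad\text{if }\varepsilon(K)\neq0.
\end{equation}
So knots with $\varepsilon\neq0$ are not $\theta_\tau$-rational. Since $\tau$ does not depend on orientations, Proposition~\ref{prop:winding2} and \eqref{eq:hom} prove \cite[Conjecture~2.32]{LZ}.

\subsection{Open questions}
We have not been able to decide whether the Rasmussen invariants, like $\tau$, need the hypothesis on the wrapping number.

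\begin{question}
Does $s_c(P(K))=s_c(P_{-\theta_c(K)}(U))$ hold for all patterns with winding number zero?
\end{question}

A positive answer to the next question would give a proof of \eqref{eq:formula} for $s_c$ that does not use multicurves.

\begin{question}
Does every slice-torus invariant that satisfies the three-strand inequality also satisfy \eqref{eq:formula}?
\end{question}

\subsection{Structure of the paper}
Section~\ref{sec:basics} collects conventions and results from the literature. Section~\ref{sec:geom} contains the geometric arguments, which prove Theorems~\ref{thm:floer}, \ref{thm:general}, \ref{thm:fusion} and~\ref{thm:criterion} and Proposition~\ref{prop:winding2}. Theorem~\ref{thm:qM} is proved in Section~\ref{sec:qM}, and Theorem~\ref{thm:wrapping} in Section~\ref{sec:wrapping}.

\section{Basic facts about bands, twists and concordance invariants}\label{sec:basics}

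We work in the smooth category. Knots and links are oriented, and Floer homology has coefficients in $\F_2$.

\subsection{Bands and patterns}
A \emph{band} for a two-component link $L$ is an embedded rectangle that meets $L$ in two opposite sides, one on each component, compatibly with the orientations. We call these sides its \emph{feet} and the other two its \emph{edges}. Surgery along a band $b$ produces a knot $L_b$, in which the two edges are oppositely oriented strands. We write $L_{b,m}$ for the knot obtained after inserting $m$ right-handed full twists into $b$.

Let $\cP$ be the set of patterns with wrapping number at most two and winding number zero. It is closed under twisting, and $(P_t)_u=P_{t+u}$.

If $b$ is the band for $L(K,t)$ that runs straight across the annulus, then $L(K,t)_{b,m}=D_m(K,t)$. These knots have genus at most one, and
\[
D_0(K,t)=U,\qquad D_{\mp1}(K,t)=W_t^\pm(K).
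\]
For each $m$ there is a pattern $P\in\cP$ with $P_t(K)=D_m(K,t)$ for all $K$ and $t$. It satisfies $P(U)=U$.

\subsection{Slice-torus invariants}
A \emph{slice-torus invariant} is a homomorphism $\nu\colon\cC\to\Z$ that is bounded above by the four-genus and agrees with it on positive torus knots \cite{Livingston}. Examples are $\tau$, $s_c/2$ and $q_M$. We use the following properties.

\begin{lemma}\label{lem:known}
Let $\nu$ be a slice-torus invariant.
\begin{enumerate}[(a)]
\item If $K$ and $J$ cobound a connected surface of genus $g$ in $S^3\times[0,1]$, then $|\nu(K)-\nu(J)|\leq g$.
\item For each knot $K$ there is an integer $\theta_\nu(K)\geq\TB(K)+1$ such that $\nu(W_t^+(K))$ equals $1$ for $t<\theta_\nu(K)$ and $0$ for $t\geq\theta_\nu(K)$.
\item We have $\theta_\nu(U)=0$, and $\nu(W_t^-(U))=-1$ for $t>0$.
\item For $P\in\cP$, the function $t\mapsto\nu(P_t(U))$ is either constant, or it decreases by one at a single step and is otherwise constant.
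\end{enumerate}
\end{lemma}

Part (a) is immediate from the definition, (b) is \cite[Theorem~2]{LN}, and (c) and (d) are \cite[Example~2.4 and Proposition~2.1]{LZ}.

\begin{theorem}[\cite{LZ,KWZ}]\label{thm:LZ}
We have $s_c(D_m(K,\theta_c(K)))=0$ for all $K$, $m$ and $c$.
\end{theorem}

This is an instance of \eqref{eq:formula} for $s_c$. For $c=2$, it is contained in \cite[Theorem~1.1]{LZ}. For general $c$, it follows from \cite[Proposition~6.8]{LZ} once the slope in \cite[Lemma~6.7]{LZ} is known to be even. As explained there, this holds because the multicurves do not wrap around the special puncture, which is proved over every field in \cite{KWZ}; see the introduction of that paper. We use Theorem~\ref{thm:LZ} only for Theorem~\ref{thm:fusion}(b).

\subsection{Stable equivalence}
The Hom--Wu invariant $\nu^+$ is a non-negative, subadditive concordance invariant. Two knots $K$ and $J$ are \emph{stably equivalent}, or $\nu^+$-equivalent, if $\nu^+(K\#-J)=\nu^+(J\#-K)=0$. This happens if and only if $\CFK(K)$ and $\CFK(J)$ are filtered homotopy equivalent up to acyclic summands. In that case $\tau$, $\varepsilon$, $\Upsilon$, $\nu^+$ and the $V_i$ agree on $K$ and $J$; see \cite{HomSurvey,KP}.

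The stable equivalence classes $[K]^+$ form a quotient group of $\cC$. It is partially ordered by declaring $[K]^+\leq[J]^+$ if $\nu^+(K\#-J)=0$; see \cite{SatoTwist}.

\begin{theorem}[Levine, Sato]\label{thm:LS}
We have $[D_m(K,2\tau(K))]^+=0$ for all $K$ and $m$.
\end{theorem}

\begin{proof}
By \cite[Theorem~1.1]{Levine}, $\tau(D_m(K,t))$ equals $1$ if $m<0$ and $t<2\tau(K)$, equals $-1$ if $m>0$ and $t>2\tau(K)$, and vanishes otherwise. By the main theorem of \cite{SatoGenusOne}, a knot of genus one with $\tau=0$ is stably equivalent to the unknot.
\end{proof}

\begin{proposition}\label{prop:three}
The homomorphisms $s_c$ and $[\,\cdot\,]^+$ satisfy the three-strand inequality.
\end{proposition}

\begin{proof}
Suppose that a knot $K'$ bounds a disc in the punctured $\overline{\mathbb{CP}}{}^2$ that represents $d$ times a generator of the second homology. Then $s_c(K')\leq d^2-|d|$ for every $c$ by Ren \cite[Corollary~1.4]{Ren}, and $2\nu^+(K')\leq d^2-|d|$ by Sato \cite[Theorems~1.1 and~1.2]{SatoTwist}.

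Let $K$ and $J$ be as in Definition~\ref{def:three}. Then $K'=K\#-J$ arises from the slice knot $J\#-J$ by a right-handed full twist with linking number $\pm1$. So it bounds such a disc with $|d|=1$. Hence $s_c(K')\leq0$ and $\nu^+(K')=0$.
\end{proof}

\section{Geometric proofs of the satellite formulae}\label{sec:geom}

\subsection{Satellites as fusions}
For a slice-torus invariant $\nu$ and a two-component link $L$, set
\[
\cV_\nu(L)=\{\nu(F)\mid F\text{ is a fusion of }L\}.
\]

\begin{lemma}\label{lem:two}
The set $\cV_\nu(L)$ consists of one integer or of two consecutive integers.
\end{lemma}

\begin{proof}
For a fusion $F$, the $k$ births and $k+1$ bands form a connected cobordism from $L$ to $F$ with Euler characteristic $-1$. Gluing two of these along $L$ shows that any two fusions are related by a cobordism of genus one. Now apply Lemma~\ref{lem:known}(a).
\end{proof}

\begin{lemma}[Fusion Lemma]\label{lem:fusion}
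Let $P$ be a pattern with wrapping number at most two, $K$ a knot and $t\in\Z$. The knot $P_t(K)\#-P(U)$ is a fusion of $L(K,t)$ if $P$ has winding number zero, and a fusion of the cable link $C_{2,2t}(K)$ if $P$ has winding number two.
\end{lemma}

\begin{proof}
We apply the usual construction of a ribbon disc for $J\#-J$ to one half of the satellite.

Isotope $P$ so that it meets a meridional disc transversely in two points. The complement of a thin neighbourhood of this disc in the solid torus is a ball $B$, which meets $P$ in a tangle $T$ with two strands. We obtain decompositions
\[
P_t(K)=T\cup S\qquad\text{and}\qquad P(U)=T\cup S_0,
\]
where $S$ and $S_0$ are tangles in the complementary ball and the $t$ twists are part of $S$. Let $T_0\subset B$ consist of two straight arcs parallel to the core of the solid torus. Then $T_0\cup S$, oriented by $S$, is the link $L$ named in the statement. Moreover, $T_0$ is the reflection of $S_0$ in $\partial B$, with reversed orientation.

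Think of $B$ as the upper half-space, and put $T$ into plat position. From bottom to top, it then consists of four vertical strands next to $k$ cups, a braid $\beta$ on $2k+4$ strands, and $k+2$ caps. Above $T\cup S$, place the reflection of $T\cup S_0$ in a horizontal plane, with reversed orientation. This is a copy of $-P(U)$.

Join each cap of $T$ to its reflection by a vertical band. These $k+2$ bands respect the orientations, and the first of them produces $P_t(K)\#-P(U)$. After all of the band moves, $\beta$ is adjacent to its reflection $\beta^{-1}$, and the two cancel. The cups and their reflections then form a split unlink $O$ with $k$ components, while four vertical strands join $S$ to the reflection of $S_0$. So the result is $L\sqcup O$. Undoing the last $k+1$ band moves exhibits $P_t(K)\#-P(U)$ as a fusion of $L$.
\end{proof}

\begin{lemma}\label{lem:values}
The set $\cV_\nu(L(K,t))$ contains $0$. It equals $\{0,1\}$ for $t<\theta_\nu(K)$, and $\{-1,0\}$ for $t>\theta_\nu(K)$.
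\end{lemma}

\begin{proof}
The knots $D_0(K,t)=U$ and $D_{-1}(K,t)=W_t^+(K)$ are fusions of $L(K,t)$. The second has $\nu=1$ if $t<\theta_\nu(K)$. Lemma~\ref{lem:fusion} with $P=W^+_{-1}$ gives another fusion, $W^+_{t-1}(K)\#-W^+_{-1}(U)$, which has $\nu=-1$ if $t>\theta_\nu(K)$. The claim follows from Lemma~\ref{lem:two}.
\end{proof}

\subsection{Arbitrary slice-torus invariants}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $P\in\cP$, and write $f(t)=\nu(P_t(U))$. Applying Lemma~\ref{lem:fusion} to the pattern $P_{-t}$ gives
\begin{equation}\label{eq:difference}
\nu(P(K))-f(-t)\in\cV_\nu(L(K,t))\qquad\text{for all }t\in\Z.
\end{equation}
For $t=\theta\mp1$, this and Lemma~\ref{lem:values} yield
\[
f(-\theta+1)\leq\nu(P(K))\leq f(-\theta-1).
\]
By Lemmas~\ref{lem:two} and~\ref{lem:values}, the set $\cV_\nu(L(K,\theta))$ is contained in $\{-1,0\}$ or in $\{0,1\}$. Set $e=1$ in the first case and $e=-1$ otherwise. This choice does not depend on $P$. By \eqref{eq:difference} with $t=\theta$, the number $\nu(P(K))$ lies between $f(-\theta)$ and $f(-\theta+e)$. These two integers differ by at most one, so it equals one of them.

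Applying this to $P_t$, we see that $\nu(P_t(K))\neq f(t-\theta)$ forces $f(t-\theta)\neq f(t-\theta+e)$. By Lemma~\ref{lem:known}(d), this happens for at most one $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:winding2}]
Set $a=\nu(C_{2,1}(K))$. By hypothesis, $\nu(C_{2,2t+1}(K))=a+t$ for all $t$. The knots $C_{2,2t\pm1}(K)$ are fusions of $C_{2,2t}(K)$. So $\cV_\nu(C_{2,2t}(K))=\{a+t-1,a+t\}$ by Lemma~\ref{lem:two}. Applying Lemma~\ref{lem:fusion} to $P_u$ with $t=-u$ gives
\[
\nu(P(K))-\nu(P_u(U))\in\{a-u-1,\ a-u\}\qquad\text{for all }u\in\Z.
\]
Let $\theta=\theta_\nu(P)$. The left-hand side is the same for $u=\theta$ and $u=\theta-1$, so it equals $a-\theta$. Finally, $\nu(P_\theta(U))-\nu(P(U))$ equals $\theta-1$ if $\theta>0$, and $\theta$ if $\theta\leq0$.
\end{proof}

\subsection{Passing a band through a strand}

\begin{lemma}\label{lem:pass}
Suppose that in some ball, a knot consists of the two edges of a band, crossing a third strand. Push the band through that strand, and insert one left-handed full twist into the band. The resulting knot arises from the original one by a left-handed full twist on three strands that are not all oriented the same way. The same holds with ``right-handed'' in both places.
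\end{lemma}

\begin{proof}
Ignore orientations. After rotating the ball, the three strands form the braid $\sigma_2\sigma_1$, where the band starts in positions $1$ and $2$. The right-handed full twist on three strands is $\Delta^2=\sigma_2\sigma_1^2\sigma_2\,\sigma_1^2$, and so
\[
\Delta^{-2}\cdot\sigma_2\sigma_1=\sigma_1^{-2}\cdot\sigma_2^{-1}\sigma_1^{-1}.
\]
The right-hand side is a left-handed full twist in the band, followed by the opposite crossing of band and strand. Two of the three strands are oppositely oriented, being the edges of the band. The last sentence of the lemma follows by taking mirror images.
\end{proof}

\begin{proposition}\label{prop:band}
Suppose that $y$ satisfies the three-strand inequality. Let $L$ be a two-component link and $b$ a band for $L$. For every fusion $F$ of $L$, there are integers $m$ and $m'$ such that
\[
y(L_{b,m})\leq y(F)\leq y(L_{b,m'}).
\]
\end{proposition}

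\begin{proof}
\emph{Step 1: Reduction to two bands for the same link.}
Let $F$ be obtained from $L\sqcup O$ by $k+1$ bands, where $O$ is an unlink with $k$ components. Form the graph whose vertices are the $k+2$ components and whose edges are the bands. It is connected, and hence a tree. Choose a band $b'$ on the path between the two components of $L$. The other $k$ bands turn $L\sqcup O$ into a two-component link $L'$, and $F=L'_{b'}$.

The unlink $O$ lies in a ball disjoint from $L$. The union of this ball and the $k$ bands is contained in a thin neighbourhood of a graph. By general position, we may therefore isotope $b$, as a band for $L$, so that it misses this union. This does not change the knots $L_{b,m}$.

Now $b$ is also a band for $L'$. The knot $L'_{b,m}$ is obtained from the split union $L_{b,m}\sqcup O$ by $k$ band moves, so it is concordant to $L_{b,m}$. It thus suffices to compare $L'_{b'}$ with the knots $L'_{b,m}$.

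\emph{Step 2: Moving one band to the other.}
Slide the feet of $b'$ along $L'$ and rotate them about $L'$, so that $b'$ agrees with $b$ near both ends. The cores of the two bands are then homotopic in $S^3$ relative to their ends. A generic homotopy is an isotopy in the complement of $L'$, except at finitely many moments, at which the core passes through $L'$ or through itself.

Carry the band $b'$ along this homotopy. When it has to pass through $L'$, apply the left-handed version of Lemma~\ref{lem:pass}. When one piece of it has to pass through another, apply that version twice, once for each edge of the second piece. These moves add full twists to the band, but do not otherwise affect the homotopy. None of them decreases $y$.

In the end, we obtain a band with the same core and feet as $b$. Both bands respect orientations, so they differ by some number $m'$ of full twists. Hence $y(F)\leq y(L'_{b,m'})=y(L_{b,m'})$.

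The inverse of a right-handed twist is a left-handed twist, so the right-handed version of Lemma~\ref{lem:pass} never increases $y$. Using it instead gives the other inequality.
\end{proof}

\subsection{Knot Floer complexes and Rasmussen invariants}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Lemma~\ref{lem:fusion}, (i) implies (ii). Applying (ii) to the patterns that define the knots $D_m(K,t)$ gives (iii). Finally, assume (iii), and let $F$ be a fusion of $L(K,t)$. Proposition~\ref{prop:band}, for the band $b$ that runs straight across the annulus, gives
\[
0=y(D_m(K,t))\leq y(F)\leq y(D_{m'}(K,t))=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:floer} and~\ref{thm:fusion}]
By Proposition~\ref{prop:three}, Theorem~\ref{thm:criterion} applies to $[\,\cdot\,]^+$ and to $s_c$. Condition (iii) holds for $[\,\cdot\,]^+$ and $t=2\tau(K)$ by Theorem~\ref{thm:LS}. It holds for $s_c$ and $t=\theta_c(K)$ by Theorem~\ref{thm:LZ}.

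So condition (i) holds in both cases, which proves parts (a) and (b) of Theorem~\ref{thm:fusion}. The framings are unique by Lemma~\ref{lem:values}, applied to $\tau$ and to $s_c/2$. Condition (ii) for $[\,\cdot\,]^+$, applied to the pattern $P_{-2\tau(K)}$, is Theorem~\ref{thm:floer}.
\end{proof}

\section{The invariant $q_M$ of Whitehead doubles}\label{sec:qM}

\subsection{Review of $q_M$}
Let $\Sigma(J)$ be the double branched cover of a knot $J$, and $\spin$ its unique spin structure. The covering involution gives rise to an equivariant Seiberg--Witten Floer cohomology
\[
H^*_{\Z_2}(J)=\widetilde H^*_{\Z_2}\bigl(\SWF(-\Sigma(J),\spin);\F_2\bigr).
\]
It is the Borel cohomology of a finite-dimensional approximation, with the same grading shift as in the non-equivariant theory \cite{BH}. Iida and Taniguchi \cite{IT} show that it has rank one over $H^*(B\Z_2;\F_2)=\F_2[Q]$, and that
\[
q_M(J)=\min\{i\mid H^i_{\Z_2}(J)\text{ contains a class that is not $Q$-torsion}\}-\tfrac34\sigma(J)
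\]
is a slice-torus invariant, independent of the orientation of $J$. See \cite[Section~3]{ISST} for a summary.

For a rational homology sphere $Y$, there is an isomorphism
\begin{equation}\label{eq:LM}
\widetilde H_*(\SWF(Y,\mathfrak s);\F_2)\cong\HF_*(Y,\mathfrak s)
\end{equation}
that preserves absolute gradings. It combines the theorem of Lidman and Manolescu with the graded equivalence of monopole and Heegaard Floer homology; see \cite[Section~1.2]{LM} and the works cited there.

The following extends the computation of $q_M$ for L-space covers in \cite[Theorem~1.10]{IT}.

\begin{lemma}\label{lem:rankone}
If $\HF(\Sigma(J),\spin)$ is one-dimensional and lies in degree $d$, then $q_M(J)=-d-\frac34\sigma(J)$.
\end{lemma}

\begin{proof}
Let $x\in H^i_{\Z_2}(J)$ be a non-torsion class of minimal degree. By minimality, $x$ is not a multiple of $Q$. The Gysin sequence
\[
H^{i-1}_{\Z_2}(J)\xrightarrow{\ Q\ }H^i_{\Z_2}(J)\longrightarrow\widetilde H^i\bigl(\SWF(-\Sigma(J),\spin);\F_2\bigr)
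\]
is exact, so the last group is non-zero. By \eqref{eq:LM} and duality, this forces $i=-d$.
\end{proof}

\subsection{The counterexample}

\begin{proposition}\label{prop:qM}
If $t\geq1$ and $t\geq2g(K)$, then $q_M(W_t^-(K))=-1$.
\end{proposition}

\begin{proof}
In the notation of \cite{LZ}, the knot $W_t^-(K)$ is the $(2t-\frac12)$-filling of the double tangle of $K$. The double branched cover of that tangle is the exterior of $J=K\#K^r$, where $K^r$ is the reverse of $K$; compare \cite[Remarks~3.10 and~3.15]{LZ}. So by the Montesinos trick,
\[
\Sigma(W_t^-(K))=S^3_{p/2}(J),\qquad p=4t-1.
\]
Note that $g(J)=2g(K)\leq t$.

We use the mapping cone formula of Ozsv\'ath and Szab\'o \cite[Theorem~1.1]{OSrational}. The spin$^c$ structures on $S^3_{p/2}(J)$ are labelled by $i\in\Z/p$, and conjugation acts by $i\mapsto1-i$. Thus $\spin$ has the label $i=2t$. Its Floer homology is the homology of the cone of a map
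\[
\bigoplus_{k\in\Z}\widehat A_{s(k)}\longrightarrow\bigoplus_{k\in\Z}\widehat B,\qquad s(k)=\left\lfloor\frac{2t+pk}{2}\right\rfloor.
\]
The $k$th summand on the left maps to the $k$th summand on the right by $\hat v$, and to the $(k+1)$st by $\hat h$. The homology of $\widehat B$ is $\F_2$. On homology, $\hat v$ is an isomorphism for $s\geq g(J)$ and zero for $s<-g(J)$, while $\hat h$ is an isomorphism for $s\leq-g(J)$ and zero for $s>g(J)$.

We have $s(0)=t$ and $s(-1)=-t$, and $|s(k)|>t$ for all other $k$. So every summand has one-dimensional homology. Writing $a_k$ and $b_k$ for the generators on the left and on the right, the induced map is
\[
a_k\mapsto b_k\quad(k\geq1),\qquad a_0\mapsto b_0+\alpha b_1,\qquad a_{-1}\mapsto b_0+\alpha'b_{-1},\qquad a_k\mapsto b_{k+1}\quad(k\leq-2)
\]
for some $\alpha,\alpha'\in\F_2$. This map is surjective with one-dimensional kernel. Hence $\HF(S^3_{p/2}(J),\spin)$ is one-dimensional, and its degree is the $d$-invariant.

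By the formula of Ni and Wu \cite[Proposition~1.6]{NW},
\[
d(S^3_{p/2}(J),\spin)=d(S^3_{p/2}(U),\spin)-2\max\{V_{s(0)}(J),V_{-s(-1)}(J)\}.
\]
Both entries of the maximum equal $V_t(J)$, which vanishes because $t\geq g(J)$.

So Lemma~\ref{lem:rankone} applies to both $W_t^-(K)$ and $W_t^-(U)$, with the same value of $d$. These two knots have a common Seifert matrix, and hence the same signature. Therefore $q_M(W_t^-(K))=q_M(W_t^-(U))$, which is $-1$ by Lemma~\ref{lem:known}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qM}]
Lemma~\ref{lem:known}(b) and Proposition~\ref{prop:qM} give
\[
q_M(W^+_{2g-1}(K))=1\qquad\text{and}\qquad q_M(W^-_{2g}(K))=-1.
\]
Both $W_t^+(K)$ and $W_t^-(K)$ are fusions of $L(K,t)$. So Lemma~\ref{lem:two} implies
\[
q_M(W^-_{2g-1}(K))\geq0\qquad\text{and}\qquad q_M(W^+_{2g}(K))\leq0.
\]
This shows $\theta_{q_M}(K)=2g$. Up to orientation, $W_t^+(-K)$ is the mirror image of $W^-_{-t}(K)$. Hence $q_M(W^+_{-2g}(-K))=1$ and $q_M(W^+_{1-2g}(-K))\leq0$, which shows $\theta_{q_M}(-K)=1-2g$.

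Suppose that \eqref{eq:formula} holds for $y=q_M$ and some integer $\theta$. The patterns $W_t^+$ force $\theta=2g$. For $P=W^-_{2g}$, the left-hand side of \eqref{eq:formula} is then $-1$, while the right-hand side is $q_M(W^-(U))=q_M(U)=0$. This is a contradiction.
\end{proof}

\section{Patterns with larger wrapping number}\label{sec:wrapping}

We use two further results from Heegaard Floer theory. The first is that for each knot $K$ there is an integer $r$ with
\begin{equation}\label{eq:rank}
\dim\HF(S^3_t(K))=r+|t-2\tau(K)+\varepsilon(K)|\qquad\text{for all integers }t\neq0;
\end{equation}
see \cite[Section~9]{OSrational} and \cite[Proposition~15]{Hanselman}.

The second is \cite[Theorem~1]{HR}. Let $X$ be a cobordism from $Y_1$ to $Y_2$, and let $A\subset X$ be a surface cobordism between null-homologous knots $J_1\subset Y_1$ and $J_2\subset Y_2$. Suppose that the map on $\HF$ induced by some spin$^c$ structure $\mathfrak t$ on $X$ sends $\alpha$ to $\beta\neq0$. Then
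\begin{equation}\label{eq:HR}
\langle c_1(\mathfrak t),[A]\rangle+[A]^2+2\bigl(\tau_\beta(J_2)-\tau_\alpha(J_1)\bigr)\leq2g(A).
\end{equation}
Here $[A]$ is the class of $A$, capped off with the Seifert surfaces that define the Alexander filtrations. If a knot and its Seifert surface lie in a ball, then $\tau_\beta$ is the usual $\tau$ for every $\beta\neq0$, by the K\"unneth formula.

\begin{proof}[Proof of Theorem~\ref{thm:wrapping}]
\emph{Part (a).} Let $X_t$ be the cobordism from $S^3$ to $S^3_t(K)$ given by a $t$-framed $2$-handle. It induces the first map in the surgery exact triangle
\[
\HF(S^3)\longrightarrow\HF(S^3_t(K))\longrightarrow\HF(S^3_{t+1}(K))\longrightarrow\HF(S^3).
\]
So from $t$ to $t+1$, the dimension increases by one if this map vanishes, and decreases by one otherwise. Since $n$ is odd, the dimensions for $t=\pm1$ differ by two, and so \eqref{eq:rank} also holds for $t=0$.

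Now fix $t=n-1$. By \eqref{eq:rank}, the dimension decreases from $t$ to $t+1$. Hence some spin$^c$ structure on $X_t$ induces a non-zero map.

Place $P_t(K)$ in a tubular neighbourhood $N$ of the $t$-framed longitude of $K$, away from the attaching region of the handle. Let $A=P_t(K)\times[0,1]\subset X_t$. In $S^3_t(K)$, the $t$-framed longitude of $N$ bounds a disc in the exterior of $N$. Together with $N$, a neighbourhood of this disc forms a ball, in which the upper end of $A$ is the knot $P(U)$.

Since $P$ has winding number zero, it bounds a Seifert surface in $N$. Capping off both ends of $A$ with this surface gives $[A]=0$. So \eqref{eq:HR} reads $\tau(P(U))\leq\tau(P_{n-1}(K))$. Replacing $P$ by $P_{-n+1}$ yields the first inequality. The second follows by taking mirror images of $K$ and $P$, which changes the signs of $\tau$, of $n$ and of all twists.

\emph{Parts (b) and (c).} After taking mirror images, we may assume $\varepsilon(K)=1$, so that $n=2\tau(K)-1$. Recall that $\theta_\tau=2\tau$ by \cite{Hedden}. For $P=W_n^+$, we thus have $\tau(P(K))=1>0=\tau(P_{-n}(U))$. So the second inequality fails with the index $-n$.

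For $p\geq2$, let $R$ be the pattern given by $R(J)=W^+_{-1}(C_{p,-1}(J))$. It has winding number zero and wrapping number at most $2p$, and $\tau(R(U))=1$. A full twist of the solid torus changes the framing of the cable by $p^2$. Hence, for every integer $u$,
\[
R_u(K)=W^+_{p^2u-1}(C_{p,pu-1}(K)).
\]
By Hedden's theorem and \eqref{eq:hom}, we have $\tau(R_u(K))=0$ if and only if
\[
p^2u-1\geq2p\,\tau(K)+(p-1)(pu-2),
\]
that is, if and only if $p\,(u-2\tau(K)+2)\geq3$.

This holds for $p=3$ and $u=n$. So $P=R_n$ satisfies $\tau(P(K))=0<1=\tau(P_{-n}(U))$, which completes the proof of (b).

It also holds for $p=2$ and $u=2\tau(K)$. So $P=R_{2\tau(K)}$ satisfies $\tau(P(K))=0\neq1=\tau(P_{-2\tau(K)}(U))$. The wrapping number of this pattern is even and at most four. It is not zero, since then the two knots would agree, and it is not two by Theorem~\ref{thm:floer}. This proves (c).
\end{proof}

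\begin{thebibliography}{MMSW}

\bibitem[BH]{BH} D.~Baraglia and P.~Hekmati, \emph{Equivariant Seiberg--Witten--Floer cohomology}, Algebr. Geom. Topol. \textbf{24} (2024).

\bibitem[DKLT]{DKLT} C.~Donatone, M.~Kegel, L.~Lewark and P.~Tru\"ol, \emph{The Conway knot has infinite concordance order}, arXiv:2606.30422.

\bibitem[FPR]{FPR} P.~Feller, J.~Park and A.~Ray, \emph{On the Upsilon invariant and satellite knots}, Math. Z. \textbf{292} (2019).

\bibitem[Han]{Hanselman} J.~Hanselman, \emph{Heegaard Floer homology and cosmetic surgeries in $S^3$}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Hed]{Hedden} M.~Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. \textbf{11} (2007).

\bibitem[HR]{HR} M.~Hedden and K.~Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, Selecta Math. \textbf{29} (2023), arXiv:2009.05462.

\bibitem[Hom1]{HomCables} J.~Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, J. Topol. \textbf{7} (2014).

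\bibitem[Hom2]{HomConc} J.~Hom, \emph{The knot Floer complex and the smooth concordance group}, Comment. Math. Helv. \textbf{89} (2014).

\bibitem[Hom3]{HomSurvey} J.~Hom, \emph{A survey on Heegaard Floer homology and concordance}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[ISST]{ISST} N.~Iida, T.~Sano, K.~Sato and M.~Taniguchi, \emph{On the slice-torus invariant $q_M$ from $\Z_2$-equivariant Seiberg--Witten Floer cohomology}, arXiv:2501.07788.

\bibitem[IT]{IT} N.~Iida and M.~Taniguchi, \emph{Monopoles and transverse knots}, arXiv:2403.15763.

\bibitem[KP]{KP} M.~H.~Kim and K.~Park, \emph{An infinite-rank summand of knots with trivial Alexander polynomial}, J. Symplectic Geom. \textbf{16} (2018).

\bibitem[KWZ]{KWZ} A.~Kotelskiy, L.~Watson and C.~Zibrowius, \emph{On mutation invariance in Khovanov homology}, arXiv:2602.23442.

\bibitem[Lev]{Levine} A.~S.~Levine, \emph{Knot doubling operators and bordered Heegaard Floer homology}, J. Topol. \textbf{5} (2012).

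\bibitem[LZ]{LZ} L.~Lewark and C.~Zibrowius, \emph{Rasmussen invariants of Whitehead doubles and other satellites}, J. Reine Angew. Math. \textbf{816} (2024), arXiv:2208.13612.

\bibitem[LM]{LM} T.~Lidman and C.~Manolescu, \emph{The equivalence of two Seiberg--Witten Floer homologies}, Ast\'erisque \textbf{399} (2018).

\bibitem[Liv]{Livingston} C.~Livingston, \emph{Computations of the Ozsv\'ath--Szab\'o knot concordance invariant}, Geom. Topol. \textbf{8} (2004).

\bibitem[LN]{LN} C.~Livingston and S.~Naik, \emph{Ozsv\'ath--Szab\'o and Rasmussen invariants of doubled knots}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem[MMSW]{MMSW} C.~Manolescu, M.~Marengon, S.~Sarkar and M.~Willis, \emph{A generalization of Rasmussen's invariant, with applications to surfaces in some four-manifolds}, Duke Math. J. \textbf{172} (2023).

\bibitem[NW]{NW} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. \textbf{706} (2015).

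\bibitem[OS]{OSrational} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[Par]{Park} J.~Park, \emph{Inequality on $t_\nu(K)$ defined by Livingston and Naik and its applications}, Proc. Amer. Math. Soc. \textbf{145} (2017).

\bibitem[Ren]{Ren} Q.~Ren, \emph{Lee filtration structure of torus links}, arXiv:2305.16089.

\bibitem[Sat1]{SatoTwist} K.~Sato, \emph{A full-twist inequality for the $\nu^+$-invariant}, Topology Appl. \textbf{245} (2018), arXiv:1706.02820.

\bibitem[Sat2]{SatoGenusOne} K.~Sato, \emph{The $\nu^+$-equivalence classes of genus one knots}, arXiv:1907.09116.

\end{thebibliography}

\end{document}
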